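\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{Horizontal currents and Semmes' theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
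\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract} By a theorem of S. Semmes, an Ahlfors regular, linearly locally contractible manifold supports a weak $1$-Poincar\'e inequality if its Hausdorff and topological dimensions agree. We prove such a theorem for manifolds of any codimension $k$ in Carnot groups of any step, where the two dimensions differ. The hypothesis on the group is the exactness of a finite-dimensional complex built from the first two layers of its Lie algebra. It is necessary when $k = 1$, and in Heisenberg groups for all $k$. The result covers intrinsic Lipschitz graphs with arbitrary Lipschitz constant.

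The proof uses differential operators which turn smooth currents into horizontal ones and commute with the boundary. They need not be left-invariant, and we obtain them from the involutivity of characteristic varieties. Together with unique continuation they yield a constancy theorem, from which the Poincar\'e inequality follows by compactness.
\end{abstract}
\maketitle

\section{Introduction}

A metric measure space $(X,d,\mu)$ supports a \emph{weak $1$-Poincar\'e inequality} if there are $C,\lambda \geq 1$ such that
\begin{equation}\label{PI} \fint_{B} |f - f_{B}| \, d\mu \leq Cr \fint_{\lambda B} \rho \, d\mu \end{equation}
whenever $B$ is a ball of radius $r$ and $\rho$ is an upper gradient of a locally integrable function $f$. In complete doubling spaces, \eqref{PI} is equivalent to the existence of Semmes' \emph{pencils of curves}. This was shown by F\"assler and Orponen \cite{FO}, using normal $1$-currents, and by Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam \cite{DEKS}. The equivalence leaves the problem of finding the curves, or the currents, in a space which is not known beforehand to contain a single rectifiable curve.

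The basic result of this kind is due to Semmes \cite{Se}: an Ahlfors $m$-regular, linearly locally contractible, orientable $m$-manifold satisfies \eqref{PI}. See also \cite{BMW} for a proof with metric currents. It is essential here that the two numbers $m$ agree, as a snowflaked line shows. Hence the theorem does not apply to the surfaces of sub-Riemannian geometry. If $\G$ is a Carnot group of topological dimension $n$ and Hausdorff dimension $Q$, a surface transversal to $k$ horizontal directions has topological dimension $n - k$ and Hausdorff dimension $Q - k$. The following class is the natural counterpart of Semmes' manifolds.

\begin{definition}[Semmes manifolds]\label{SM} Let $1 \leq k < n$ and $L \geq 1$. A closed connected set $\Gamma \subset \G$ is a \emph{Semmes manifold of codimension $k$}, with constant $L$, if it is a topological $(n - k)$-manifold without boundary, and the following hold for all $x \in \Gamma$ and $0 < r < r_{0} := \diam(\Gamma)/L$:
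\begin{itemize}
\item[(S1)] $L^{-1}r^{Q - k} \leq \sigma(B(x,r)) \leq Lr^{Q - k}$, where $\sigma$ is the $(Q - k)$-dimensional Hausdorff measure on $\Gamma$,
\item[(S2)] $\Gamma \cap B(x,r)$ can be contracted to a point inside $\Gamma \cap B(x,Lr)$.
\end{itemize}
\end{definition}

No smoothness, flatness or rectifiability is assumed. Some hypothesis on $\G$ is needed for \eqref{PI}, since a vertical plane in the first Heisenberg group is not rectifiably connected. Let $\g = V_{1} \oplus \cdots \oplus V_{\ell}$ be the Lie algebra of $\G$, let $\calI \subset \ext V_{1}^{\ast}$ be the ideal generated by the $2$-forms $(v,w) \mapsto \theta([v,w])$, $\theta \in V_{2}^{\ast}$, and write $A = \ext V_{1}^{\ast}/\calI$. Every $\xi \in V_{1}^{\ast} \otimes \C$ defines a complex
\begin{equation}\label{koszul} 0 \longrightarrow A^{0} \otimes \C \xrightarrow{\ \xi \wedge\ } A^{1} \otimes \C \xrightarrow{\ \xi \wedge\ } A^{2} \otimes \C \xrightarrow{\ \xi \wedge\ } \cdots. \end{equation}

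\begin{definition}[Non-resonance]\label{NR} The group $\G$ is \emph{$k$-nonresonant} if
\begin{itemize}
\item[(N1)] \eqref{koszul} is exact in degrees $j < k$ for every complex $\xi \neq 0$, and
\item[(N2)] \eqref{koszul} is exact in degree $k$ for every real $\xi \neq 0$.
\end{itemize}
\end{definition}

The name refers to the resonance varieties of $A$, see \cite{Ma,PS}. Here is our main result.

\begin{thm}\label{main} Let $\G$ be a $k$-nonresonant Carnot group, and let $\Gamma \subset \G$ be a Semmes manifold of codimension $k$. Then $(\Gamma,d,\sigma)$ supports a weak $1$-Poincar\'e inequality, where $d$ is the restriction of the Carnot--Carath\'eodory distance. The constants depend only on $\G$ and $L$. \end{thm}

It follows that $\Gamma$ is quasiconvex and, by \cite{FO,DEKS}, that any two of its points are joined by a pencil of horizontal curves inside $\Gamma$. The theorem applies to the intrinsic Lipschitz graphs of \cite{FS}.

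\begin{cor}\label{graphs} Let $\G = \mathbb{W} \cdot \mathbb{V}$ be a splitting of a $k$-nonresonant group into complementary homogeneous subgroups, with $\mathbb{V}$ horizontal and of dimension $k < n$. Then the graph of every intrinsic Lipschitz map $\mathbb{W} \to \mathbb{V}$ supports a weak $1$-Poincar\'e inequality. \end{cor}

For every $k$ there are $k$-nonresonant groups of every step, and a generic group of step two is $k$-nonresonant once $\dim V_{1} \geq 2(k + 1)\dim V_{2}$. Euclidean spaces are $k$-nonresonant for all $k$, so Theorem \ref{main} contains Semmes' theorem for subsets of $\R^{n}$. In two cases we can show that the hypothesis is the right one.

\begin{prop}\label{sharp} Let $1 \leq k < n$, and assume that $k = 1$ or that $\G$ is a Heisenberg group. If $\G$ is not $k$-nonresonant, then it contains a Semmes manifold of codimension $k$ which is not rectifiably connected. \end{prop}

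We do not know whether non-resonance is necessary in general, see Example \ref{complexH}.

\begin{remark} The $1$-nonresonant groups are the \emph{hypergenerated} groups of Le Donne, Nalon, Paddeu and Verzellesi \cite{LNPV}. These authors determine, in every codimension, when smooth non-characteristic submanifolds are locally bi-Lipschitz embedded. Such submanifolds satisfy a local Poincar\'e inequality by Jerison's theorem \cite{Je}, with constants depending on their smoothness. On intrinsic Lipschitz hypersurfaces in Heisenberg groups, Citti, Manfredini, Pinamonti and Serra Cassano \cite{CMPS} proved a Poincar\'e-type inequality for the function which defines the graph. Vittone \cite{Vi} associated Rumin currents to intrinsic Lipschitz graphs of low codimension in Heisenberg groups, and proved a constancy theorem for currents supported on vertical planes. Propositions \ref{fundamental} and \ref{constancy} play similar roles here. In $\R^{n}$, Tapiola and Tolsa \cite{TT} proved \eqref{PI} on boundaries of two-sided chord-arc domains. \end{remark}

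The paper is organised as follows. Section \ref{s:background} collects facts on currents and differential operators. In Section \ref{s:algebra} we construct operators which make smooth currents horizontal. Rumin \cite{Ru} found left-invariant operators of this kind, but they produce horizontal currents only in those degrees where the cohomology of $\g$ has the least possible weight. A $k$-nonresonant group may violate this condition already in degree two. We show that the obstructions are finite-dimensional below degree $k$, and that they disappear when polynomial coefficients are allowed. In degree $k$ we use unique continuation instead. Section \ref{s:topology} contains the topology: we represent the intersection number with $\Gamma$ by a bounded multiple of $\sigma$. In Section \ref{s:proof} a compactness argument gives an approximate Poincar\'e inequality on a single scale, and the errors are then absorbed. This strategy is indebted to Bombieri and Giusti \cite{BG} and to Simon \cite{Si}. Section \ref{s:examples} contains examples, and the proofs of Corollary \ref{graphs} and Proposition \ref{sharp}.

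\subsection{Basic notation} We identify $\G$ with $\R^{n}$ by exponential coordinates, so Lebesgue measure is a Haar measure. Balls $B(x,r)$ are open balls of $(\G,d)$, and $\delta_{t}$ are the dilations. We write $\Gamma_{s} = \{x \in \G : \dist(x,\Gamma) \leq s\}$ for $s \geq 0$. For $f \colon \Gamma \to \R$ and $x \in \Gamma$, let
\begin{displaymath} \Lip f(x) = \limsup_{\Gamma \ni y \to x} \frac{|f(y) - f(x)|}{d(x,y)}. \end{displaymath}
Constants implicit in the symbol $\lesssim$ depend only on $\G$ and $L$.

\section{Background on currents and differential operators}\label{s:background}

Let $X_{1},\ldots,X_{n}$ be a basis of $\g$ adapted to the layers, viewed as left-invariant vector fields, and let $\xi_{1},\ldots,\xi_{n}$ be the dual basis. The matrices which relate this frame to the coordinate frame, in either direction, have polynomial entries.

For an open set $O \subset \G$, put $\calC_{j}(O) = C_{c}^{\infty}(O;\ext^{j}\g)$. We regard $T \in \calC_{j}(O)$ as the $j$-current $\beta \mapsto \int \langle \beta,T \rangle \, dx$, and call it a \emph{smooth current}. The boundary $\partial$ is the adjoint of the exterior derivative. By de Rham's theorem, $\calC_{\bullet}(O)/\calC_{\bullet}(O')$ computes the real homology of an open pair $(O,O')$.

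\begin{definition}[Horizontal currents] Let $K_{j} \subset \ext^{j}V_{1}$ be the annihilator of $\calI$, so $K_{j}$ is dual to $A^{j}$. The elements of $\calH_{j}(O) = C_{c}^{\infty}(O;K_{j})$ are called \emph{horizontal currents}. \end{definition}

We omit $O$ when $O = \G$. If $\beta$ is a left-invariant form, the restriction of $d\beta$ to $\ext V_{1}$ lies in $\calI$. Integration by parts therefore gives
\begin{equation}\label{boundary} \partial(\varphi v) = -\sum_{X_{i} \in V_{1}} (X_{i}\varphi) \, v \res \xi_{i}, \qquad \varphi \in C_{c}^{\infty}(\G), \: v \in K_{j}, \end{equation}
where $\langle \beta, v \res \xi \rangle = \langle \xi \wedge \beta, v \rangle$. Since $\calI$ is an ideal, $\partial \calH_{j} \subset \calH_{j - 1}$. The maps $g_{x,r}(y) = x \cdot \delta_{r}(y)$ preserve horizontality, and
\begin{equation}\label{scaling} (g_{x,r})_{\sharp}T = r^{j - Q} \, T \circ g_{x,r}^{-1}, \qquad T \in \calH_{j}. \end{equation}

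Let $U$ be the algebra of left-invariant differential operators on $\G$, filtered by the usual order. It is Noetherian, and principal symbols identify $\gr U$ with the polynomials on $\g^{\ast}$. The \emph{characteristic variety} $\Ch(N) \subset \g^{\ast} \otimes \C$ of a finitely generated right $U$-module $N$ is the support of $\gr N \otimes \C$, for any good filtration of $N$. We use the following facts, see \cite[Appendix D]{HTT}. The second is Gabber's form \cite{Ga} of the involutivity theorem.
\begin{itemize}
\item[(U1)] If $N' \subset N$ is a submodule, then $\Ch(N') \subset \Ch(N)$. If $J \subset U$ is a right ideal, then $\Ch(U/J)$ is the common zero set of the principal symbols of the elements of $J$.
\item[(U2)] The ideal of polynomials vanishing on $\Ch(N)$ is closed under the Poisson bracket. On linear polynomials, that is on $\g$, this is the Lie bracket.
\end{itemize}

The next lemma is Bony's argument \cite{Bo} for unique continuation.

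\begin{lemma}\label{UC} Let $u$ be a distribution on a connected open set $O \subset \G$. Assume that for every $\zeta \in \g^{\ast}$ with $\zeta|_{V_{1}} \neq 0$ there is $P \in U$ such that $Pu = 0$, and the principal symbol of $P$ does not vanish at $\zeta$. Then $u = 0$ or $\spt u = O$. \end{lemma}

\begin{proof} By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, if $P$ has analytic coefficients and $Pu = 0$, then the principal symbol of $P$ vanishes on all exterior normals of $\spt u$. So these normals annihilate $V_{1}$. A closed set is invariant under the flow of any Lipschitz vector field annihilated by its exterior normals \cite[Theorem 8.5.11]{Ho}. By Chow's theorem, the flows of the fields in $V_{1}$ connect any two points within $O$. \end{proof}

\section{Non-resonance implies a constancy theorem}\label{s:algebra}

In this section $\G$ is $k$-nonresonant.

\begin{definition}[Horizontal projections] A \emph{horizontal projection} $\Phi$ is a family of differential operators $\Phi_{j} \colon \calC_{j} \to \calH_{j}$, $0 \leq j \leq k$, with polynomial coefficients, such that $\Phi_{0} = \mathrm{id}$ and $\partial \Phi_{j} = \Phi_{j - 1}\partial$. \end{definition}

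We do not require $\Phi$ to be idempotent. Differential operators do not increase supports, and we use this without comment. Note also that if $\Phi$ is a horizontal projection and $g = g_{x,r}$, then so is $g_{\sharp}\Phi g_{\sharp}^{-1}$.

\begin{prop}\label{projection} Horizontal projections exist. For each of them there are differential operators $h_{j} \colon \calC_{j} \to \calC_{j + 1}$ such that
\begin{equation}\label{homotopy} \Phi T - T = \partial h_{k}T + h_{k - 1}\partial T, \qquad T \in \calC_{k}. \end{equation}
\end{prop}

\begin{prop}[Constancy]\label{constancy} Let $\alpha$ be an $A^{k}$-valued distribution on a connected open set $O \subset \G$. Assume that $\spt \alpha \neq O$, and that $\langle \alpha,\partial S \rangle = 0$ for all $S \in \calH_{k + 1}(O)$. Let $T \in \calC_{k}(O)$ satisfy $\spt \partial T \cap \spt \alpha = \emptyset$. Then $\langle \alpha,\Phi T \rangle$ is independent of the horizontal projection $\Phi$, and depends only on the class of $T$ in $H_{k}(O,O \setminus \spt \alpha;\R)$. \end{prop}

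\subsection{The obstruction modules} View $K_{j} \otimes U$ as the space of left-invariant operators $C_{c}^{\infty}(\G) \to \calH_{j}$. Composition with $\partial$ makes $K_{\bullet} \otimes U$ a complex of free right $U$-modules. Let $N_{j}$ be its homology in degree $j$.

\begin{lemma}\label{char} Let $\zeta \in \g^{\ast} \otimes \C$. If \eqref{koszul} with $\xi = \zeta|_{V_{1}}$ is exact in degree $j$, then $\zeta \notin \Ch(N_{j})$. \end{lemma}

\begin{proof} Filter $K_{j} \otimes U$ by the order shifted by $j$, so that $\partial$ respects the filtrations. By \eqref{boundary}, the associated graded complex is $K_{\bullet} \otimes \gr U$, and its fibre at $\zeta$ is, up to sign, the dual of \eqref{koszul}. The ranks at $\zeta$ of the maps into and out of $K_{j}$ thus add up to $\dim K_{j}$. So both ranks are constant near $\zeta$, and the $j$-th homology of the graded complex vanishes near $\zeta$. With the induced filtration, $\gr N_{j}$ is a subquotient of this homology. \end{proof}

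\begin{lemma}\label{finite} For $j < k$, the module $N_{j}$ has a finite filtration whose quotients are the trivial module $\R$. \end{lemma}

\begin{proof} By (N1) and Lemma \ref{char}, the elements of $V_{1}$ vanish on $\Ch(N_{j})$. Since $V_{1}$ generates $\g$, (U2) gives $\Ch(N_{j}) \subset \{0\}$. Hence $N_{j}$ is finite-dimensional. The dilations grade $N_{j}$, and $\g$ strictly raises the degree, so the claim follows. \end{proof}

Let $\calD$ be the algebra of differential operators with real polynomial coefficients on $\G$. As above, we get two complexes of free right $\calD$-modules,
\begin{displaymath} E_{j} = K_{j} \otimes \calD \quad \subset \quad F_{j} = \ext^{j}\g \otimes \calD. \end{displaymath}
A $\calD$-linear map $F_{i} \to E_{j}$ is the same thing as a differential operator $\calC_{i} \to \calH_{j}$ with polynomial coefficients. In the coordinate frame, $F_{\bullet}$ is the Koszul complex of the partial derivatives acting on $\calD$ from the left. Since $\calD$ is free over the constant coefficient operators, $F_{\bullet}$ is exact in positive degrees. Write $Z_{j} \subset E_{j}$ for the kernel of $\partial$, and $M_{j} = Z_{j}/\partial E_{j + 1}$.

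\begin{lemma}\label{lifting} Let $i \geq 1$ and $1 \leq j < k$. Let $a \colon F_{i} \to Z_{j}$ be $\calD$-linear, with $a(\partial F_{i + 1}) \subset \partial E_{j + 1}$. Then $a = \partial b + c\partial$ for some $\calD$-linear maps $b \colon F_{i} \to E_{j + 1}$ and $c \colon F_{i - 1} \to Z_{j}$. \end{lemma}

\begin{proof} The algebra $\calD$ is a free left $U$-module, with the monomials as a basis, so $M_{j} = N_{j} \otimes_{U} \calD$. By Lemma \ref{finite}, $M_{j}$ has a finite filtration with quotients $\calP = \calD/\g\calD$. The map $P \mapsto P^{t}1$, where $P^{t}$ is the formal adjoint, identifies $\calP$ with the polynomials on $\G$. Under this identification, $\Hom_{\calD}(F_{\bullet},\calP)$ is the de Rham complex of polynomial forms on $\R^{n}$, which is exact in positive degrees. By the long exact sequence, the same is true of $\Hom_{\calD}(F_{\bullet},M_{j})$.

The map $F_{i} \to M_{j}$ induced by $a$ is a cocycle of this complex, so it equals $\bar{c}\partial$ for some $\bar{c} \colon F_{i - 1} \to M_{j}$. Since $F_{i - 1}$ is free, $\bar{c}$ lifts to $c \colon F_{i - 1} \to Z_{j}$. Now $a - c\partial$ has values in $\partial E_{j + 1}$, and $b$ exists because $F_{i}$ is free. \end{proof}

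\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{projection}] Since $V_{1}$ generates $\g$, we have $\partial F_{1} = \g\calD = V_{1}\calD = \partial E_{1}$. So there is $\Phi_{1}$ with $\partial \Phi_{1} = \partial$. Suppose that $\Phi_{0},\ldots,\Phi_{j}$ have been found, where $1 \leq j < k$. The map $a = \Phi_{j}\partial \colon F_{j + 1} \to E_{j}$ satisfies $\partial a = 0$ and $a\partial = 0$. Write $a = \partial b + c\partial$ as in Lemma \ref{lifting}. Replace $\Phi_{j}$ by $\Phi_{j} - c$, which does not change $\partial \Phi_{j}$, and put $\Phi_{j + 1} = b$. This completes the induction.

For \eqref{homotopy}, let $h_{0} = 0$. Inductively, $\Phi_{j} - \mathrm{id} - h_{j - 1}\partial$ maps $F_{j}$ to cycles of $F_{j}$. These are boundaries for $j \geq 1$, so the map has the form $\partial h_{j}$. \end{proof}

\begin{proof}[Proof of Proposition \ref{constancy}] We first show that
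\begin{equation}\label{cycles} \langle \alpha, Z\varphi \rangle = 0, \qquad Z \in Z_{k}, \: \varphi \in C_{c}^{\infty}(O). \end{equation}
Expanding $Z$ in the monomial basis of $\calD$ over $U$, we may assume that $Z \in K_{k} \otimes U$. Define a distribution $u$ by $\langle u,\varphi \rangle = \langle \alpha,Z\varphi \rangle$, and consider the right ideal
\begin{displaymath} J = \{P \in U : ZP \in \partial(K_{k + 1} \otimes U)\}. \end{displaymath}
The hypothesis on $\alpha$ gives $P^{t}u = 0$ for all $P \in J$. Moreover, $U/J$ embeds in $N_{k}$. By (N2), Lemma \ref{char} and (U1), for every real $\zeta$ with $\zeta|_{V_{1}} \neq 0$ there is $P \in J$ whose principal symbol is nonzero at $\zeta$. The same then holds for $P^{t} \in U$. Since $\spt u \subset \spt \alpha \neq O$, Lemma \ref{UC} gives \eqref{cycles}.

The map $\Phi_{k}\partial$ sends $F_{k + 1}$ into $Z_{k}$. So \eqref{cycles} implies that $\langle \alpha,\Phi \partial S \rangle = 0$ for all $S \in \calC_{k + 1}(O)$. Also $\langle \alpha,\Phi T' \rangle = 0$ for $T' \in \calC_{k}(O \setminus \spt \alpha)$. Hence $\langle \alpha,\Phi T \rangle$ depends only on the relative class of $T$.

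Finally, let $\Psi$ be the difference of two horizontal projections, so $\Psi_{0} = 0$. We claim that for $1 \leq j \leq k$ there is $e \colon F_{j - 1} \to E_{j}$ such that $\Psi_{j} - e\partial$ has values in $Z_{j}$. For $j = 1$ take $e = 0$. Given $e$ for some $j < k$, the map $a = \Psi_{j} - e\partial$ satisfies $a\partial = \partial \Psi_{j + 1}$. So Lemma \ref{lifting} gives $a = \partial b + c\partial$, and
\begin{displaymath} \partial(\Psi_{j + 1} - b\partial) = a\partial - \partial b\partial = 0. \end{displaymath}
Thus $b$ works for $j + 1$. Taking $j = k$ and using \eqref{cycles}, we get $\langle \alpha,\Psi T \rangle = \langle \alpha,e\partial T \rangle = 0$, because $\spt \partial T$ misses $\spt \alpha$. \end{proof}

\section{From local contractibility to a fundamental current}\label{s:topology}

In this section $\Gamma$ is a Semmes manifold of codimension $k$. Non-resonance is not used.

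\subsection{Intersection numbers} We begin with a standard construction, see \cite[Section 5]{Se}. Cover $\G \setminus \Gamma$ by Whitney balls with bounded overlap. The nerve of the cover has bounded dimension. Send each vertex to a point of $\Gamma$ closest to the centre of its ball. On the part of the nerve where the radii are small compared to $r_{0}$, extend this map over the skeleta using (S2). Composing with a partition of unity gives a continuous retraction $\pi$ onto $\Gamma$, with $d(\pi(y),y) \lesssim \dist(y,\Gamma)$. It is joined to the identity by the homotopy $\pi_{t}(y) = \pi(y) \cdot \delta_{t}(\pi(y)^{-1}y)$. Thus there is $\Lambda \geq 1$, depending only on $\G$ and $L$, such that
\begin{equation}\label{retraction} d(\pi_{t}(y),y) \leq \tfrac{\Lambda}{2}s \quad \text{and} \quad \pi_{t}(y) \in \Gamma_{\Lambda s}, \qquad y \in \Gamma_{s}, \: s < r_{0}/\Lambda, \: t \in [0,1]. \end{equation}

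Call a ball $B(z,R)$ \emph{small} if $z \in \Gamma$ and $R < r_{0}/\Lambda$. By (S2), $\Gamma$ is orientable in every small ball. Whenever a small ball is given, we fix an orientation of $\Gamma$ in it, and use its restriction in all subsets. If $O$ is a bounded open set and $Y \subset \G$ is closed, Alexander duality \cite[Section VIII.7]{Do} gives natural isomorphisms
\begin{equation}\label{duality} H_{j}(O,O \setminus Y) \cong \check{H}_{c}^{n - j}(O \cap Y) \cong \check{H}^{n - j}(Y,Y \setminus O), \end{equation}
with coefficients in $\Z$ or $\R$. If $O$ lies in a small ball, we combine this with Poincar\'e duality on $\Gamma$ to get
\begin{equation}\label{thom} H_{j}(O,O \setminus \Gamma) \cong H_{j - k}(O \cap \Gamma). \end{equation}
For $j = k$, composing \eqref{thom} with the augmentation defines the \emph{intersection number} $\iota(T)$ of a $k$-chain, or a smooth $k$-current, whose boundary misses $\Gamma$.

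For fixed $z \in \Gamma$, abbreviate $H_{j}(R,s) = H_{j}(B(z,R),B(z,R) \setminus \Gamma_{s})$. Inclusions induce maps between these groups when $R$ increases and $s$ decreases.

\begin{lemma}\label{homology} Let $R,s > 0$, and assume that $B(z,LR + \Lambda s)$ is small. Then:
\begin{itemize}
\item[(H1)] for $j < k$, the map $H_{j}(R,\Lambda s) \to H_{j}(R + \Lambda s,s)$ is zero,
\item[(H2)] a class in $H_{k}(R,\Lambda s)$ with $\iota = 0$ vanishes in $H_{k}(LR + \Lambda s,s)$,
\item[(H3)] $H_{k}(R + \Lambda s,s)$ contains a class with $\iota = 1$.
\end{itemize}
\end{lemma}

\begin{proof} Write $B = B(z,R)$ and $B' = B(z,R + \Lambda s)$. By \eqref{retraction}, $\pi$ maps the pair $(\Gamma_{s},\Gamma_{s} \setminus B')$ to $(\Gamma,\Gamma \setminus B)$, and it is homotopic to the inclusion as a map into $(\Gamma_{\Lambda s},\Gamma_{\Lambda s} \setminus B)$. By \eqref{duality}, it induces the middle arrow in
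\begin{displaymath} H_{j}(R,\Lambda s) \longrightarrow H_{j}(R,0) \xrightarrow{\ \pi^{\ast}\ } H_{j}(R + \Lambda s,s) \longrightarrow H_{j}(R + \Lambda s,0), \end{displaymath}
and the composition of any two consecutive arrows is induced by inclusion. Now (H1) and (H3) follow from \eqref{thom}. By (S2), $\Gamma \cap B$ lies in one component of $\Gamma \cap B(z,LR)$. So a class with $\iota = 0$ vanishes in $H_{k}(LR,0)$, and the same diagram with $LR$ in place of $R$ gives (H2). \end{proof}

\subsection{Simplicial estimates} With a left-invariant Riemannian metric, $\G$ has bounded geometry. It is therefore bi-Lipschitz homeomorphic to a simplicial complex of bounded degree built from unit simplices, see \cite{At,BDG}. Fix such a triangulation, dilated so that all simplices have $d$-diameter at most $1$. The number of simplices meeting a ball is then bounded in terms of the radius. For a real simplicial chain $a$, let $|a|$ be the $\ell^{1}$-norm of its coefficients. Put $R_{1} = \Lambda(\Lambda + 1) + 3$.

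\begin{lemma}\label{simplicial} Let $R \geq R_{1}$, $s \geq 0$ and $R' = LR + \Lambda(s + 1) + 1$. There is $C = C(\G,L,R,s)$ with the following property. Assume that $B(z,R')$ is small, and let $a$ be a real simplicial $j$-chain in $B(z,R)$.
\begin{itemize}
\item[(i)] If $j < k$ and $\partial a$ misses $\Gamma_{\Lambda(s + 1)}$, there is a simplicial $(j + 1)$-chain $p$ in $B(z,R')$ such that $|p| \leq C|a|$ and $a + \partial p$ misses $\Gamma_{s}$.
\item[(ii)] If $j = k$ and $\partial a$ misses $\Gamma_{\Lambda}$, then $|\iota(a)| \leq C|a|$.
\end{itemize}
\end{lemma}

\begin{proof} Let $Y$ be the complex generated by the simplices meeting $B(z,R' - 1)$, and let $Y' \subset Y$ consist of the simplices which miss $\Gamma_{s}$. Then $B(z,R' - 1) \setminus \Gamma_{s + 1} \subset Y'$. In case (i), (H1) shows that $a$ is a relative boundary in $(Y,Y')$. There are only finitely many isomorphism types of such pairs, so the filling can be chosen with $|p| \leq C|a|$.

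For (ii), take $s = 0$. Let $\calZ$ be the group of integral simplicial $k$-chains in $B(z,R)$ whose boundary misses $\Gamma_{\Lambda}$. By (H3), there is a class with $\iota = 1$ in $H_{k}(R_{1} - 2,\Lambda + 1)$, and it gives an element of $\calZ$ with $\iota = 1$. So $\iota \colon \calZ \to \Z$ is onto. By (H2), its kernel is the kernel of $\calZ \to H_{k}(Y,Y')$. A homomorphism onto $\Z$ is determined up to sign by its kernel. Therefore $\iota|_{\calZ}$ is determined up to sign by the complex $Y$, the subcomplex $Y'$, and the two subcomplexes which define $\calZ$. Again there are finitely many isomorphism types, and (ii) follows because $a \in \calZ \otimes \R$. \end{proof}

\begin{lemma}\label{family} There are $c_{0} > 0$ and a finite set $\calF \subset \calC_{k}(B(0,1))$, depending only on $\G$, $k$ and $L$, with the following property. If $B(x,(L + 1)r)$ is small, then there is $T \in \calF$ such that $T' = (g_{x,r})_{\sharp}T$ satisfies
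\begin{displaymath} \dist(\spt \partial T',\Gamma) \geq c_{0}r \quad \text{and} \quad \iota(T') = 1. \end{displaymath}
\end{lemma}

\begin{proof} Translate and dilate $\Gamma$ so that $x = 0$ and $r = R_{1} + 1$. In the previous proof, with $z = 0$ and $R = R_{1}$, only finitely many pairs $(\calZ,\iota|_{\calZ})$ occur. For each of them choose a chain with $\iota = 1$. Smooth it by a Euclidean convolution which moves its support by a $d$-distance less than $1/2$. The push-forwards of these currents under $\delta_{1/r}$ form $\calF$. \end{proof}

\subsection{The fundamental current}

\begin{prop}\label{fundamental} Assume that $B(z,2R)$ is small, and write $B = B(z,R)$. There is an $A^{k}$-valued measure $\omega$ on $B$ such that $|\omega| \lesssim \sigma$, and
\begin{equation}\label{represents} \langle \omega,T \rangle = \iota(T) \qquad \text{for all } T \in \calH_{k}(B) \text{ with } \spt \partial T \cap \Gamma = \emptyset. \end{equation}
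Moreover, every Lipschitz function $f \colon \Gamma \to \R$ satisfies
\begin{equation}\label{leibniz} |\langle f\omega,\partial S \rangle| \lesssim \|S\|_{\infty} \int_{B} \Lip f \, d\sigma, \qquad S \in \calH_{k + 1}(B). \end{equation}
\end{prop}

\begin{proof} Let $\epsilon > 0$ be small. We first dilate $\Gamma$ and $B$ by $1/\epsilon$, without change in notation, and construct a bounded simplicial cocycle representing $\iota$. We consider only the simplices meeting $B$, and their faces. If $\epsilon$ is small enough, all the balls used below lie in $2B$.

Put $s_{k - 1} = \Lambda$ and $s_{j - 1} = \Lambda(s_{j} + 1)$ for $1 \leq j < k$. By induction on $j < k$, we assign to each oriented $j$-simplex $\tau$ a $(j + 1)$-chain $p(\tau)$, of norm $\lesssim 1$ and within distance $\lesssim 1$ of $\tau$, such that
\begin{displaymath} q(\tau) := \tau + p(\partial \tau) + \partial p(\tau) \quad \text{misses } \Gamma_{s_{j}}. \end{displaymath}
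Here $p$ and $q$ are extended linearly. If $\tau$ misses $\Gamma_{s_{0}}$, put $p(\tau) = 0$, so that $q(\tau) = \tau$. Otherwise, note that $a = \tau + p(\partial \tau)$ has boundary $q(\partial \tau)$. This is zero if $j = 0$, and misses $\Gamma_{s_{j - 1}}$ if $j \geq 1$. So Lemma \ref{simplicial}(i) provides $p(\tau)$.

For a $k$-simplex $\tau$, define $c(\tau) = \iota(\tau + p(\partial \tau))$. Then $|c(\tau)| \lesssim 1$ by Lemma \ref{simplicial}(ii). If $a$ is a $k$-chain whose boundary misses $\Gamma_{s_{0}}$, then $p(\partial a) = 0$, and $c(a) = \iota(a)$. In particular, $c$ is a cocycle, and it vanishes on the simplices which miss $\Gamma_{s_{0}}$. The Whitney form of $c$, see \cite[Section IV.27]{Wh}, is a closed $k$-form on $B$ which is supported in $\Gamma_{s_{0} + 1}$ and represents the same relative cohomology class. Its coefficients in the left-invariant frame are $\lesssim 1$.

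Now dilate back. We get a form $\omega_{\epsilon}$ on $B$, supported in $\Gamma_{C\epsilon}$, whose restriction to $K_{k}$ has size $\lesssim \epsilon^{-k}$. It satisfies $\int \langle \omega_{\epsilon},T \rangle \, dx = \iota(T)$ whenever $T \in \calC_{k}(B)$ and $\partial T$ misses $\Gamma_{C\epsilon}$. By (S1) and Fubini's theorem,
\begin{displaymath} \epsilon^{-k} \int_{\Gamma_{C\epsilon}} |\varphi| \, dx \lesssim \int \sup_{B(y,2C\epsilon)} |\varphi| \, d\sigma(y), \qquad \varphi \in C_{c}(B). \end{displaymath}
Hence the restrictions of $\omega_{\epsilon} \, dx$ to $K_{k}$ converge weakly, along a sequence $\epsilon \to 0$, to a measure $\omega$ which satisfies $|\omega| \lesssim \sigma$ and \eqref{represents}.

Let $S \in \calH_{k + 1}(B)$. If $f$ is smooth on $\G$, then $\langle \omega,\partial(fS) \rangle = 0$ by \eqref{represents}. So \eqref{boundary} gives
\begin{equation}\label{smoothLeibniz} |\langle f\omega,\partial S \rangle| \lesssim \int |S| |\nabla_{H}f| \, d\sigma, \end{equation}
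where $\nabla_{H}$ is the horizontal gradient. For a Lipschitz function $f$ on $\Gamma$, take a smooth partition of unity $\{\psi_{a}\}$ on $\G$ with $|\nabla_{H}\psi_{a}| \lesssim 1/\epsilon$, whose supports have diameter at most $\epsilon$ and bounded overlap. Let $f_{\epsilon} = \sum f(x_{a})\psi_{a}$, where the sum runs over the supports meeting $\Gamma$, and $x_{a} \in \Gamma \cap \spt \psi_{a}$. Then $f_{\epsilon} \to f$ uniformly on $\Gamma$, and
\begin{displaymath} |\nabla_{H}f_{\epsilon}(x)| \lesssim \epsilon^{-1} \sup\{|f(y) - f(x)| : y \in \Gamma, \: d(x,y) \leq \epsilon\}, \qquad x \in \Gamma. \end{displaymath}
The right hand side is bounded, and its upper limit is at most $\Lip f(x)$. So \eqref{leibniz} follows from \eqref{smoothLeibniz} and Fatou's lemma. \end{proof}

\section{From constancy to the Poincar\'e inequality}\label{s:proof}

Let $\G$ be $k$-nonresonant. Fix a horizontal projection $\Phi$, and put $\lambda = 2L + 2$. For a Lipschitz function $f \colon \Gamma \to \R$ and a ball $B$ centred on $\Gamma$, write
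\begin{displaymath} \osc(B) = \inf_{c \in \R} \int_{B} |f - c| \, d\sigma. \end{displaymath}

\subsection{An estimate on one scale} Assume that $0 \in \Gamma$ and that $B(0,2\lambda)$ is small. Let $\omega$ be a measure on $O = B(0,\lambda)$ as in Proposition \ref{fundamental}, and let $0 < \delta \leq 1/2$. For $x \in \Gamma \cap B(0,1)$, choose $T \in \calF$ as in Lemma \ref{family}, with $r = \delta$, and define
\begin{displaymath} m_{x}(f) = \langle f\omega,(g_{x,\delta})_{\sharp}\Phi T \rangle. \end{displaymath}
By \eqref{homotopy}, the currents $(g_{x,\delta})_{\sharp}\Phi T$ and $(g_{x,\delta})_{\sharp}T$ have the same intersection number with $\Gamma$. Hence $m_{x}(1) = 1$, by \eqref{represents}. By \eqref{scaling}, also $|m_{x}(f)| \lesssim \delta^{k - Q}\int_{B(x,\delta)} |f| \, d\sigma$. Consequently
\begin{equation}\label{mean} \int_{B(x,\delta)} |f - m_{x}(f)| \, d\sigma \lesssim \osc(B(x,\delta)), \end{equation}
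with a constant independent of $\delta$.

\begin{lemma}\label{key} For $0 < \delta \leq 1/2$ and $\eta > 0$, there is $C = C(\G,L,\delta,\eta)$ such that, in the situation above,
\begin{displaymath} |m_{x}(f) - m_{y}(f)| \leq \eta \osc(O) + C\int_{O} \Lip f \, d\sigma, \qquad x,y \in \Gamma \cap B(0,1). \end{displaymath}
\end{lemma}

\begin{proof} Suppose not. Adding constants to the functions and normalising, we find manifolds $\Gamma^{i}$, with measures $\sigma_{i}$ and $\omega_{i}$, points $x_{i},y_{i}$, and Lipschitz functions $f_{i}$, such that
\begin{displaymath} m_{x_{i}}(f_{i}) - m_{y_{i}}(f_{i}) = 1, \qquad \int_{O} |f_{i}| \, d\sigma_{i} \leq \frac{1}{\eta}, \qquad \int_{O} \Lip f_{i} \, d\sigma_{i} \to 0. \end{displaymath}
Pass to a subsequence along which $x_{i} \to x$ and $y_{i} \to y$, the measures $f_{i}\omega_{i}$ converge weakly in $O$ to a measure $\alpha$, and the sets $\Gamma^{i} \cap \bar{O}$ converge to a compact set $Y$ in the Hausdorff metric. We may also assume that the currents $T,T' \in \calF$ chosen for $x_{i}$ and $y_{i}$ do not depend on $i$. Write $g = g_{x,\delta}$ and $g' = g_{y,\delta}$. Then
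\begin{equation}\label{one} \langle \alpha, g_{\sharp}\Phi T \rangle - \langle \alpha, g'_{\sharp}\Phi T' \rangle = 1. \end{equation}
By \eqref{leibniz}, $\langle \alpha,\partial S \rangle = 0$ for all $S \in \calH_{k + 1}(O)$. Also $\spt \alpha \subset Y$. By (S1), the sets $\Gamma^{i}_{s} \cap O$ have Lebesgue measure $\lesssim s^{k}$ for $s \leq 1$, so $Y \cap O$ is a null set. Thus Proposition \ref{constancy} applies to $\alpha$.

Put $T_{x} = g_{\sharp}T$ and $T_{y} = g'_{\sharp}T'$. These currents are supported in $B(0,2)$. For large $i$, they are obtained from $(g_{x_{i},\delta})_{\sharp}T$ and $(g_{y_{i},\delta})_{\sharp}T'$ by left translations close to the identity. So their boundaries are at distance more than $c_{0}\delta/2$ from $\Gamma^{i}$, and both have intersection number $1$ with $\Gamma^{i}$. Fix $s > 0$ with $\Lambda s \leq \min\{1,c_{0}\delta/2\}$, and then fix $i$ so large that also $Y \subset \Gamma^{i}_{s}$. By (H2), applied to $\Gamma^{i}$ with $R = 2$, the class of $T_{x} - T_{y}$ vanishes in $H_{k}(O,O \setminus \Gamma^{i}_{s};\R)$. It therefore vanishes in $H_{k}(O,O \setminus \spt \alpha;\R)$.

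Finally, $g_{\sharp}\Phi T$ is the image of $T_{x}$ under the horizontal projection $g_{\sharp}\Phi g_{\sharp}^{-1}$, and similarly for $g'_{\sharp}\Phi T'$. Both assertions of Proposition \ref{constancy} now give
\begin{displaymath} \langle \alpha, g_{\sharp}\Phi T \rangle = \langle \alpha,\Phi T_{x} \rangle = \langle \alpha,\Phi T_{y} \rangle = \langle \alpha, g'_{\sharp}\Phi T' \rangle. \end{displaymath}
This contradicts \eqref{one}. \end{proof}

\subsection{Proof of Theorem \ref{main}} Let $f \colon \Gamma \to \R$ be Lipschitz. Put $\kappa = 2L\lambda$ and $r_{1} = r_{0}/(\kappa\Lambda)$, and consider a ball $B = B(z,r)$ with $z \in \Gamma$ and $r < r_{1}$. Let $0 < \delta \leq 1/2$ and $\eta > 0$ be parameters to be fixed below.

Choose a maximal $\delta r$-separated set $\{x_{a}\} \subset \Gamma \cap B$, and write $B_{a} = B(x_{a},\delta r)$. These balls cover $\Gamma \cap B$, and $\sum \sigma(B_{a}) \lesssim r^{Q - k}$. Translate and dilate so that $B$ becomes the unit ball, and compare $f$ with one of the numbers $m_{x_{a}}(f)$, using \eqref{mean} and Lemma \ref{key}. After scaling back, this gives
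\begin{equation}\label{step} \osc(B) \leq C_{1}\sum_{a} \osc(B_{a}) + C_{1}\eta \osc(\lambda B) + C_{\delta,\eta} \, r \int_{\lambda B} \Lip f \, d\sigma, \end{equation}
where $C_{1}$ does not depend on $\delta$ or $\eta$.

Next, choose a maximal $(r/8)$-separated set $\{y_{b}\} \subset \Gamma \cap B(z,L\lambda r)$, and write $B'_{b} = B(y_{b},r/2)$. There are $\lesssim 1$ such balls. By (S2), $\Gamma \cap \lambda B$ lies in a connected set covered by the balls $B(y_{b},r/8)$. If two of these meet, the corresponding balls $B'_{b}$ share a set of measure $\gtrsim r^{Q - k}$. Comparing averages along chains, we obtain
\begin{equation}\label{chain} \osc(\lambda B) \lesssim \sum_{b} \osc(B'_{b}). \end{equation}
The balls $\kappa B_{a}$ and $\kappa B'_{b}$ are contained in $\kappa B$. Each of the two families has overlap $\lesssim 1$, independently of $\delta$, because $\G$ is doubling.

Fix $t > 0$, and let $\Theta$ be the least number such that
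\begin{displaymath} \osc(B) \leq \Theta r \int_{\kappa B} (\Lip f + t) \, d\sigma \end{displaymath}
for all balls $B = B(z,r)$ with $z \in \Gamma$ and $r < r_{1}$. Since $f$ is Lipschitz, $\Theta < \infty$. Apply this inequality to the balls $B_{a}$ and $B'_{b}$ in \eqref{step} and \eqref{chain}. The result is
\begin{displaymath} \Theta \leq C_{2}(\delta + \eta)\Theta + C_{\delta,\eta}, \end{displaymath}
where $C_{2} \geq 1$ depends only on $\G$ and $L$. Choose $\delta = \eta = 1/(4C_{2})$. Then $\Theta \lesssim 1$, and letting $t \to 0$ yields
\begin{equation}\label{final} \osc(B(z,r)) \lesssim r \int_{B(z,\kappa r)} \Lip f \, d\sigma, \qquad z \in \Gamma, \: r < r_{1}. \end{equation}

If $\Gamma$ is unbounded, then $r_{1} = \infty$. Otherwise $\Gamma$ is a connected set of diameter $\lesssim r_{1}$, and chaining as in \eqref{chain} extends \eqref{final} to all radii, with a larger $\kappa$. So \eqref{PI} holds for Lipschitz functions $f$ with $\rho = \Lip f$. In a complete doubling space, this implies \eqref{PI} for all upper gradients by Keith's theorem \cite[Theorem 2]{Ke}. The proof is complete. \qed

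\section{Examples and sharpness}\label{s:examples}

\begin{proof}[Proof of Corollary \ref{graphs}] The graph $\Gamma = \{w \cdot \phi(w) : w \in \mathbb{W}\}$ is closed and homeomorphic to $\mathbb{W}$, and it is Ahlfors $(Q - k)$-regular, see \cite{FS}. Left translates of $\Gamma$ are intrinsic Lipschitz graphs over $\mathbb{W}$ with the same constant, so it suffices to check (S2) at $x = 0 \in \Gamma$. In this case $d(0,w \cdot \phi(w))$ is comparable to $d(0,w)$, so the homotopy $w \cdot \phi(w) \mapsto \delta_{t}w \cdot \phi(\delta_{t}w)$ gives (S2). Now apply Theorem \ref{main}. \end{proof}

To find non-resonant groups, give $V_{i}^{\ast}$ the weight $i$, and call $H^{j}(\g)$ \emph{pure} if it is concentrated in weight $j$. The next lemma is a version of an observation of M\u{a}cinic \cite{Ma}.

\begin{lemma}\label{pure} If $H^{j}(\g)$ is pure for all $j \leq k + 1$, then $\G$ is $k$-nonresonant. \end{lemma}

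\begin{proof} Let $\xi \neq 0$ be complex, and consider the differential $D = d + \xi \wedge$ on $\ext \g^{\ast} \otimes \C$. If $\xi(X) = 1$, then $Di_{X} + i_{X}D = \mathrm{id} + \mathcal{L}_{X}$, which is invertible because the Lie derivative $\mathcal{L}_{X}$ is nilpotent. So $D$ has no cohomology.

Let $j \leq k$, and let $a_{0} \in \ext^{j}V_{1}^{\ast} \otimes \C$ satisfy $\xi \wedge a_{0} \in \calI \otimes \C$. Then $\xi \wedge a_{0} = -da_{1}$ for a $j$-form $a_{1}$ of weight $j + 1$. The form $\xi \wedge a_{1}$ is closed and has weight $j + 2$, so by purity it equals $-da_{2}$. Continuing in this way, we get a finite sum $a = a_{0} + a_{1} + \ldots$ with $Da = 0$. Write $a = Db$. Comparing the terms of weight $j$ shows that $a_{0}$ is a multiple of $\xi$ modulo $\calI \otimes \C$. \end{proof}

\begin{ex}\label{blocks} Let $\G$ be the group of unipotent block upper triangular matrices, with diagonal blocks of sizes $n_{0},\ldots,n_{\ell}$ equal to the identity. It has step $\ell$. Assume that $n_{1},\ldots,n_{\ell - 1} \geq k + 1$. By Kostant's theorem \cite{Ko}, each weight of $H^{j}(\g)$ is the total weight of the inversions of a permutation with exactly $j$ inversions, all between different blocks. Here the weight of an inversion is the distance between its two blocks. An inversion $(a,c)$ between non-adjacent blocks forces one of the inversions $(a,b)$ and $(b,c)$ for every $b$ in an intermediate block, so then $j \geq k + 2$. Hence Lemma \ref{pure} applies. The sizes $(1,N,1)$ give the Heisenberg group $\He^{N}$, which is thus $k$-nonresonant for $k \leq N - 1$.

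Non-resonance depends only on the bracket $V_{1} \times V_{1} \to V_{2}$. So it passes to the quotient of $\g$ by any homogeneous ideal in $V_{3} \oplus \cdots \oplus V_{\ell}$. If the ideal is nonzero, then already $H^{2}$ of the quotient fails to be pure. \end{ex}

\begin{ex} By the K\"unneth formula, a product of copies of $\He^{k + 1}$ and $\R$ has pure cohomology up to degree $k + 1$. For groups of step two with given $V_{1}$ and $V_{2}$, this property is Zariski open in the bracket. So a generic group of step two with $\dim V_{1} \geq 2(k + 1)\dim V_{2}$ is $k$-nonresonant. \end{ex}

\begin{ex}\label{complexH} For the complex Heisenberg group $\He^{N}_{\C}$, viewed as a real group, \eqref{koszul} is the tensor product of two complexes of $\He^{N}$. They correspond to the holomorphic and antiholomorphic parts of $\xi$. By the proof of Lemma \ref{pure}, such a factor is exact below degree $N$ if its part of $\xi$ is nonzero. So \eqref{koszul} is exact below degree $N$ for complex $\xi \neq 0$, and below degree $2N$ for real $\xi \neq 0$. Theorem \ref{main} therefore applies for $k \leq N$. Our method does not decide the range $N < k < 2N$. \end{ex}

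\begin{proof}[Proof of Proposition \ref{sharp}] Let $P \subset V_{1}$ be a subspace of codimension $k$, and let $\mathbb{W} = \exp(P \oplus V_{2} \oplus \cdots \oplus V_{\ell})$. This homogeneous subgroup is a Semmes manifold of codimension $k$. A rectifiable curve in $\mathbb{W}$ is tangent to $P$, so it stays in a coset of the subgroup generated by $\exp P$. Hence $\mathbb{W}$ is not rectifiably connected if $[P,P] \neq V_{2}$.

Suppose that $\G$ is not $1$-nonresonant. Since (N1) is automatic for $k = 1$, there are independent real covectors $\xi,\xi'$ with $\xi \wedge \xi' = \theta([\cdot,\cdot])$ for some $\theta \in V_{2}^{\ast}$. Then $\theta$ annihilates $[P,P]$ for $P = \ker \xi$. If $\G = \He^{N}$ is not $k$-nonresonant, then $N \leq k \leq 2N$ by Example \ref{blocks}, and we may take for $P$ an isotropic subspace of dimension $2N - k$. \end{proof}

\begin{thebibliography}{99}

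\bibitem{At} O. Attie. Quasi-isometry classification of some manifolds of bounded geometry. \emph{Math. Z.}, 216:501--527, 1994.

\bibitem{BMW} G. Basso, D. Marti, and S. Wenger. Geometric and analytic structures on metric spaces homeomorphic to a manifold. arXiv:2303.13490.

\bibitem{BDG} J.-D. Boissonnat, R. Dyer, and A. Ghosh. Delaunay triangulation of manifolds. \emph{Found. Comput. Math.}, 18:399--431, 2018.

\bibitem{BG} E. Bombieri and E. Giusti. Harnack's inequality for elliptic differential equations on minimal surfaces. \emph{Invent. Math.}, 15:24--46, 1972.

\bibitem{Bo} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19:277--304, 1969.

\bibitem{CMPS} G. Citti, M. Manfredini, A. Pinamonti, and F. Serra Cassano. Poincar\'e-type inequality for Lipschitz continuous vector fields. \emph{J. Math. Pures Appl.}, 105:265--292, 2016.

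\bibitem{Do} A. Dold. \emph{Lectures on algebraic topology}. Springer, second edition, 1980.

\bibitem{DEKS} E. Durand-Cartagena, S. Eriksson-Bique, R. Korte, and N. Shanmugalingam. Equivalence of two BV classes of functions in metric spaces, and existence of a Semmes family of curves under a $1$-Poincar\'e inequality. arXiv:1809.03861.

\bibitem{FO} K. F\"assler and T. Orponen. Metric currents and the Poincar\'e inequality. \emph{Calc. Var. Partial Differential Equations}, 58, Paper No. 69, 2019.

\bibitem{FS} B. Franchi and R. Serapioni. Intrinsic Lipschitz graphs within Carnot groups. \emph{J. Geom. Anal.}, 26:1946--1994, 2016.

\bibitem{Ga} O. Gabber. The integrability of the characteristic variety. \emph{Amer. J. Math.}, 103:445--468, 1981.

\bibitem{Ho} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki. \emph{$D$-modules, perverse sheaves, and representation theory}. Birkh\"auser, 2008.

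\bibitem{Je} D. Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. \emph{Duke Math. J.}, 53:503--523, 1986.

\bibitem{Ke} S. Keith. Modulus and the Poincar\'e inequality on metric measure spaces. \emph{Math. Z.}, 245:255--292, 2003.

\bibitem{Ko} B. Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem. \emph{Ann. of Math.}, 74:329--387, 1961.

\bibitem{LNPV} E. Le Donne, L. Nalon, N. Paddeu, and S. Verzellesi. Hypergenerated Carnot groups. arXiv:2503.24161.

\bibitem{Ma} A. M\u{a}cinic. Cohomology rings and formality properties of nilpotent groups. \emph{J. Pure Appl. Algebra}, 214:1818--1826, 2010.

\bibitem{PS} S. Papadima and A. Suciu. Vanishing resonance and representations of Lie algebras. \emph{J. Reine Angew. Math.}, 706:83--101, 2015.

\bibitem{Ru} M. Rumin. Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:985--990, 1999.

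\bibitem{Se} S. Semmes. Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities. \emph{Selecta Math. (N.S.)}, 2:155--295, 1996.

\bibitem{Si} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\bibitem{TT} O. Tapiola and X. Tolsa. Connectivity conditions and boundary Poincar\'e inequalities. arXiv:2205.11667.

\bibitem{Vi} D. Vittone. Lipschitz graphs and currents in Heisenberg groups. arXiv:2007.14286.

\bibitem{Wh} H. Whitney. \emph{Geometric integration theory}. Princeton University Press, 1957.

\end{thebibliography}

\end{document}
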